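\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\conv}{\star}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\lone}{\mathrm{L}^1}
\newcommand{\luc}{\mathrm{LUC}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}

\begin{document}

\title[Factorisation by a telescoping sum]%
{Uniformly equicontinuous sets and factorisation by a telescoping sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle


\section{Introduction}
\label{s:intro}

On a locally compact group $G$, convolution by an integrable function turns
every bounded subset of $\luc(G)$ into a uniformly equicontinuous one.
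Neufang, Pachl and Salmi \cite[Theorem~1]{nps} proved that all bounded
uniformly equicontinuous sets arise in this way, and deduced that the UEB
topology on the measure algebra is the right multiplier topology. In this
note we prove their theorem by writing down the factors and multiplying them
out. No factorisation theorem is assumed, and one computation serves for all
groups.

The proof in \cite{nps} treats compact and non-compact groups separately.
Both cases use the Cohen--Hewitt factorisation theorem \cite{cohen,hewitt},
and the second also uses a factorisation theorem of Neufang \cite{neufang}.
The shortest earlier route that we know goes through the version of Cohen's
theorem for bounded sets on which an approximate identity converges uniformly;
see Sentilles and Taylor \cite{sentilles-taylor}, Doran and Wichmann
\cite[Theorem~17.1]{doran-wichmann}, and, for refinements, de Jeu and Jiang
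\cite{dejeu-jiang}. The work then lies in Cohen's construction. There one
builds a sequence of invertible elements $b_n$ in the unitisation of the
algebra, securing at each step that the new element is invertible and that
both $b_n$ and $b_n^{-1}x$ change little, although the norms of the inverses
may blow up. The factors of $x$ are the limits of these two sequences.

The proof below does without this construction. We pick a rapidly converging
sequence $(u_n)_{n\ge3}$ from the approximate identity and form the two series
\[
\sum_{n\ge3}\frac{u_n}{n(n+1)}
\qquad\text{and}\qquad
3g+\sum_{n\ge3}(g-u_n\conv g).
\]
Their convolution telescopes to $g-r\conv g$, where $r$ is independent of $g$
and $\norm{r}_1\le 3/4$. One geometric series removes the error. No inverses
have to be tracked, and none enters the choice of the $u_n$.

The ingredients have precedents. Weighted sums of elements of an approximate
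identity appear in \cite{cohen}, and sums of terms $1-u_n$ occur as exponents
in Sinclair's construction of semigroups \cite{sinclair}. Factorisation by a
pair of reciprocal multipliers is the classical method on the circle and the
line (see Rudin \cite{rudin}). Correcting an approximate reproducing formula
by a geometric series is familiar from Coifman's decomposition of the identity
\cite{djs}. Proofs of Cohen's theorem are compared by Kisy\'nski
\cite{kisynski}, and simplified ones have been given by Feichtinger and
Leinert \cite{feichtinger-leinert} and by Mortini \cite{mortini}. We have not
seen the present argument elsewhere, but we have not been able to consult the
full texts of these last three papers.


\section{Preliminaries}
\label{s:prel}

Throughout, $G$ is a locally compact group with identity $e$ and left Haar
measure $\rmd t$. Write $L_xg(s)=g(xs)$. A set $\F$ of complex functions on
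$G$ is \emph{equi-$\luc$} if
\[
\sup_{g\in\F}\norm{g}_\infty<\infty
\qquad\text{and}\qquad
\lim_{x\to e}\;\sup_{g\in\F}\norm{L_xg-g}_\infty=0 .
\]
The functions $g$ for which $\{g\}$ is equi-$\luc$ form the Banach space
$\luc(G)$, with the sup norm.

We need only the basic properties of the convolution
$f\conv h(s)=\int f(t)h(t^{-1}s)\,\rmd t$; see \cite[Section~2.5]{folland}.
It is associative, it makes $\lone(G)$ a Banach algebra, and for
$f\in\lone(G)$ and $h\in\luc(G)$ it satisfies $L_x(f\conv h)=(L_xf)\conv h$ and
\begin{equation}\label{eq:basic}
\norm{f\conv h}_\infty\le\norm{f}_1\norm{h}_\infty,
\qquad
\norm{L_x(f\conv h)-f\conv h}_\infty\le\norm{L_xf-f}_1\norm{h}_\infty .
\end{equation}
As $\norm{L_xf-f}_1\to0$ when $x\to e$, we have $f\conv h\in\luc(G)$.

For a compact symmetric neighbourhood $U$ of $e$, let $\varphi_U$ be the
indicator function of $U$ divided by the measure of $U$. Then
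$\norm{\varphi_U}_1=1$, and for each $f\in\lone(G)$ both $\varphi_U\conv f$
and $f\conv\varphi_U$ tend to $f$ in norm as $U$ shrinks to $e$. Moreover
\[
\norm{\varphi_U\conv g-g}_\infty\le\sup_{x\in U}\norm{L_xg-g}_\infty
\qquad(g\in\luc(G)),
\]
so $\varphi_U\conv g\to g$ uniformly for $g$ in any equi-$\luc$ set.


\section{Factorisation of equi-$\luc$ sets}
\label{s:factorisation}

Here is the theorem of Neufang, Pachl and Salmi.

\begin{theorem}\label{thm:main}
A set $\F$ of functions on a locally compact group $G$ is equi-$\luc$ if and
only if $\F=f\conv\Hc$ for some $f\in\lone(G)$ and some bounded subset $\Hc$
of $\luc(G)$.
\end{theorem}

Sufficiency is immediate from \eqref{eq:basic}.

\begin{proof}[Proof of necessity]
Let $\F$ be equi-$\luc$. The indices $k$ and $n$ will run over
$3,4,5,\dotsc$, so that $\sum_n2^{-n}=\frac14$ and
$\sum_k\frac1{k(k+1)}=\frac13$. Choose $u_3,u_4,\dotsc$ in turn among the
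functions $\varphi_U$ so that, for all $g\in\F$ and $k<n$, each of
\[
\norm{u_n\conv g-g}_\infty,\qquad
\norm{u_n\conv u_k-u_k}_1,\qquad
\norm{u_k\conv u_n-u_k}_1
\]
is at most $2^{-n}$. For $g\in\F$, and for each $k$, put
\[
h_g=3g+\sum_n(g-u_n\conv g),
\qquad
r_k=\sum_n\bigl(u_k\conv u_n-u_{\min(k,n)}\bigr).
\]
The first series converges absolutely in $\luc(G)$, and
$\norm{h_g}_\infty\le3\norm{g}_\infty+\frac14$. In the second, the term with
$n=k$ has norm at most $2$ and every other term has norm at most $2^{-n}$. So
$r_k\in\lone(G)$ and $\norm{r_k}_1\le\frac94$.

Let $s_k=\sum_{n<k}u_n$, with $s_3=0$. In $u_k\conv h_g+r_k\conv g$ the terms
$u_k\conv u_n\conv g$ cancel, which leaves
\[
u_k\conv h_g+r_k\conv g
=\Bigl(3u_k+\sum_{n<k}(u_k-u_n)\Bigr)\conv g
=(ku_k-s_k)\conv g .
\]
Since $u_k=s_{k+1}-s_k$, this can be written as
\begin{equation}\label{eq:telescope}
\frac{u_k\conv h_g+r_k\conv g}{k(k+1)}
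=\frac{s_{k+1}\conv g}{k+1}-\frac{s_k\conv g}{k}.
\end{equation}
Now $u_n\conv g\to g$ in norm, and hence the averages $(s_k\conv g)/k$ tend to
$g$ as well. Summing \eqref{eq:telescope} over $k$ therefore gives
\begin{equation}\label{eq:almost}
a\conv h_g=g-r\conv g,
\qquad\text{where}\quad
a=\sum_k\frac{u_k}{k(k+1)},\quad r=\sum_k\frac{r_k}{k(k+1)} .
\end{equation}
As $\norm{r}_1\le\frac94\cdot\frac13<1$, the series
$f=a+r\conv a+r\conv r\conv a+\dotsb$ converges in $\lone(G)$. It does not
depend on $g$, and by \eqref{eq:almost}
\[
f\conv h_g=(g-r\conv g)+(r\conv g-r\conv r\conv g)+\dotsb=g .
\]
Thus $\F=f\conv\Hc$ with the bounded set $\Hc=\{h_g\mid g\in\F\}$.
\end{proof}

The following example shows where the two series come from.

\begin{example}
Suppose that the $u_n$ are the normalised indicator functions of a decreasing
sequence of compact open subgroups. Then $u_k\conv u_n=u_{\min(k,n)}$ for all
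$k$ and $n$, so $r=0$ and $f=a$. Put $u_2=0$. On the range of convolution by
the idempotent $u_n-u_{n-1}$, the formula for $h_g$ acts as multiplication by
$n$, and convolution by $a$ acts as multiplication by
$\sum_{k\ge n}\frac1{k(k+1)}=\frac1n$.

On a general group the relation $u_k\conv u_n=u_{\min(k,n)}$ can be
approximated as well as we please for $n\ne k$, but it may fail badly for
$n=k$. That failure enters $r$ only with the summable weight
$\frac1{k(k+1)}$. Starting the indices at $3$ brings the total error below~$1$.
\end{example}

\begin{remark}
The same computation proves Cohen--Hewitt factorisation for any Banach algebra
$A$ with a two-sided approximate identity $(e_i)$ bounded by $M$. Let $\F$ be
a subset of a left Banach $A$-module such that $e_ig\to g$ uniformly for
$g\in\F$. Replace $3$ by an integer $N>M^2+M+1$, both as the first index and
as the coefficient in $h_g$. Then $\norm{r}\le(M^2+M+1)/N<1$, and we obtain
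$f\in A$ with
\[
g=(Nf)(h_g/N),\qquad \norm{h_g/N-g}\le1/N\qquad(g\in\F).
\]
Cohen's construction needs only a left approximate identity, whereas this
argument uses both sides.
\end{remark}


\section{The UEB topology as a multiplier topology}
\label{s:topology}

For completeness we derive the description of the UEB topology in
\cite[Theorem~3]{nps}, by the same deduction as in that paper. The \emph{UEB
topology} on $\luc(G)^*$ is given by the seminorms
\[
p_\F(m)=\sup_{g\in\F}\abs{\pair{m,g}},
\]
where $\F$ is a non-empty equi-$\luc$ set. For $f\in\lone(G)$ and
$m\in\luc(G)^*$, the functional $f\conv m$ is defined by
$\pair{f\conv m,h}=\int f(s)\pair{m,L_sh}\,\rmd s$. The measure algebra
$\M(G)$ sits isometrically in $\luc(G)^*$, and on it this is the usual
convolution. The seminorms $m\mapsto\norm{f\conv m}$ restricted to $\M(G)$
define its \emph{right multiplier topology}.

\begin{theorem}\label{thm:topology}
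For every locally compact group $G$, the seminorms $m\mapsto\norm{f\conv m}$
with $f\in\lone(G)$ generate the UEB topology of $\luc(G)^*$. Hence the UEB
and right multiplier topologies of $\M(G)$ are equal.
\end{theorem}

\begin{proof}
Let $B$ be the closed unit ball of $\luc(G)$, and put
$\widetilde f(s)=f(s^{-1})/\Delta(s)$, where $\Delta$ is the modular function.
The map $f\mapsto\widetilde f$ is an isometry of $\lone(G)$ equal to its own
inverse. The Bochner integral $\int f(s)L_sh\,\rmd s$ in $\luc(G)$ equals
$\widetilde f\conv h$, so $\pair{f\conv m,h}=\pair{m,\widetilde f\conv h}$ and
\[
\norm{f\conv m}=p_{\widetilde f\conv B}(m).
\]
This is a UEB seminorm, by \eqref{eq:basic}. In the other direction,
Theorem~\ref{thm:main} places any equi-$\luc$ set $\F$ inside a set
$f\conv B$, after rescaling $f$. Then $p_\F(m)\le\norm{\widetilde f\conv m}$
for all $m$.
\end{proof}


\end{document}
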